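\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}

\title{Pairing and merging of levels in the broken phase\\
of $\PT$-symmetric quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The real eigenvalues of $p^2-(ix)^{2M}+l(l{+}1)/x^2$ are studied throughout
the broken regime $\frac12<M<1$. A fusion relation gives an exact
quantisation condition with three terms, and the sign of one of them fixes
the pairing of every level, without approximation, for $0\le l<\frac14$ and
for $-\frac12<l\le-\frac18$. The three terms are then estimated with error
bounds which are uniform up to both ends of the regime. This proves that each
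high pair merges exactly once, locates the mergings and recombinations, and
counts the real levels as $M\to1$. For the Bender--Boettcher case $l=0$,
exactly one real eigenvalue is shown to survive as $M\to\frac12$. It obeys
$2M-1\sim\frac4\pi E^{3/2}\exp(-\frac43E^{3/2})$, which corrects an earlier
formal prediction by a factor of two.
\end{abstract}

\section{Introduction}

Since the work of Bender and Boettcher \cite{BB}, the Hamiltonians
$p^2-(ix)^{2M}$ have been the standard example of $\PT$-symmetric quantum
mechanics. Their spectra are known to be real for $M\ge1$ \cite{DDT}. Much
less has been established for $M<1$, where numerical work shows the real
levels disappearing in pairs, and where a small centrifugal term can change
the pairing \cite{DT}. Dorey, Millican-Slater and Tateo \cite{DMT} explained
these features, for high levels and $M$ near $1$, using an approximation
scheme derived from the ODE/IM correspondence. The scheme came without error
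bounds, and the limit $M\to\frac12$ was left as an open problem.

In this paper the scheme is replaced by an exact quantisation condition with
two useful properties. One of its terms has a sign which can be found at all
energies, and this determines the connectivity of the low levels as well as
the high ones. In addition, all of its terms can be estimated without meeting
a turning point. The resulting approximation is rigorous and uniform for
$\frac12\le M\le1$, and is accurate enough to settle both limits.

Section~\ref{pheno} recalls the behaviour to be explained, and
section~\ref{earlier} reviews previous treatments. The exact condition is
derived in section~\ref{exact} and approximated in section~\ref{unif}.
Section~\ref{airy} treats the limit $M\to\frac12$ and the pairing of all
levels, and section~\ref{merge} locates the mergings and recombinations. The
estimates for the radial problem used along the way are proved in
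section~\ref{radial}, and section~\ref{concl} lists what remains open.

\section{The pattern of real levels}
\label{pheno}

We consider
\begin{equation}
\mathcal H_{M,l}=p^2-(ix)^{2M}+\frac{l(l+1)}{x^2}\,,\qquad
\tfrac12<M\le1,\quad -\tfrac12<l<\tfrac14\,,
\end{equation}
with wavefunctions which decay at both ends of the real axis, the contour
passing below $x=0$. This range of $l$ is assumed throughout. At $M=1$ the
spectrum is \cite{Zn,DT}
\begin{equation}
E_n=2n+1-2(-1)^n\,l\,,\qquad n=0,1,2,\dots
\label{levels}
\end{equation}
and we call these numbers the levels.

Let $Z$ be the set of points $(M,E)$ with $\frac12<M\le1$ and $E$ a real
eigenvalue. Two levels are \emph{paired} if they are joined by an arc in $Z$,
and their connected component of $Z$ contains no other level. At the point of
such an arc where $M$ is least, the eigenvalue is degenerate by the implicit
function theorem. (Multiplicities always refer to zeros of the spectral
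determinant.)

The numerical picture is as follows \cite{BB,BBM,DT}. For $l=0$, and for
small positive $l$, $E_{2k-1}$ is paired with $E_{2k}$. The ground state has
no partner, and for $l=0$ it diverges as $M\to\frac12$. For sufficiently
negative $l$ the pairing is reversed, with $E_{2k}$ joined to $E_{2k+1}$. For
small negative $l$ the first pattern is seen low in the spectrum and the
second higher up. The changeover is known as the recombination of levels.

\section{Earlier theory}
\label{earlier}

The first analytic treatment \cite{BBM} truncated the Hamiltonian to two
oscillator states. As was pointed out in \cite{DMT}, this cannot decide which
levels are paired. The authors of \cite{DMT} instead expanded a nonlinear
integral equation at large $E$, keeping one power-law correction and one
exponentially small term. For $M$ near $1$ they obtained the two pairings, the
leading form of the curves along which high levels merge, and the estimate
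\begin{equation}
E_{\rm recomb}\approx\left(\frac{\ln|\pi l|}{\pi^2\,l}\right)^{1/3},
\qquad l\to0^-.
\label{oldrec}
\end{equation}

There have since been two main advances, both for $l=0$. Eremenko and
Gabrielov \cite{EG} proved that, for each fixed $M\in(\frac12,1)$, only
finitely many eigenvalues are real, and they found the limiting arguments of
the others. Their theorem does not address the number or the connectivity of
the real eigenvalues. Chapman and Trinh \cite{CT} used formal exponential
asymptotics to obtain an approximate quantisation condition with three terms.
Letting $M\to\frac12$ in it, they predicted
\begin{equation}
2M-1\sim\frac8\pi\,E^{3/2}e^{-\frac43E^{3/2}}
\label{CTpred}
\end{equation}
for the ground state. The logarithmic divergence which this implies had been
found formally in \cite{BB,BBM,BH}.

Connectivity has been proved for some polynomial families, such as the cubic
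oscillator with a linear term \cite{EG2}. We are not aware of a corresponding
result when the exponent itself is varied.

\section{More theory: an exact quantisation condition}
\label{exact}

The tools in this section are familiar ones. The fusion relation belongs to
the ODE/IM correspondence \cite{DT}, and Green identities on rays were used
for these problems by Shin \cite{Shin}. Ramond \cite{Ram} has recently used
the phase of a cross-ratio of Weyl functions to count eigenvalues exactly for
polynomial potentials with real spectra. The new point is the sign rule in
Theorem~\ref{t1}.

With $z=ix$ and $\lambda=l+\frac12\in(0,\frac34)$, the eigenvalue equation is
\begin{equation}
y''=\Big(z^{2M}+E+\frac{\lambda^2-1/4}{z^2}\Big)y\,.
\label{ode}
\end{equation}
For $\frac12\le M<1$ it has a unique solution $y(z,E)$, entire in $E$, with
the differentiable asymptotic \cite{Sib,DT,EG}
\begin{equation}
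y\sim z^{-M/2}\exp\Big(-\frac{z^{M+1}}{M+1}-\frac{E\,z^{1-M}}{2-2M}\Big),
\qquad |\arg z|<\frac{3\pi}{2M+2}\,.
\label{sib}
\end{equation}
Multiplying by $e^{E/(2-2M)}$ removes the singularity of this formula at
$M=1$. The product $e^{E/(2-2M)}y$ is jointly analytic in $(M,E)$ near
$[\frac12,1]\times\mathbb C$, because the usual Volterra iteration, run along
the curve $z^{M+1}>0$, converges locally uniformly in these parameters. Set
\[
\omega=e^{i\pi/(M+1)},\qquad \theta=\pi\,\frac{1-M}{1+M}\,,\qquad
y_j=\omega^{j/2}\,y(\omega^{-j}z,\omega^{2j}E)\,,
\]
so that $\omega^2=e^{i(\pi+\theta)}$. Each $y_j$ solves (\ref{ode}), and
(\ref{sib}) gives the Wronskians $W[y_j,y_{j+1}]=2i$. Define
\[
T=\frac{W[y_{-1},y_1]}{2i},\quad T_+=\frac{W[y_0,y_2]}{2i},\quad
T_-=\frac{W[y_{-2},y_0]}{2i},\quad U=\frac{W[y_{-2},y_2]}{2i}\,.
\]
The eigenvalues are the zeros of $T(E)$. Substituting
$y_{\pm2}=T_\pm y_{\pm1}-y_0$ into $U$ gives the fusion relation
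\begin{equation}
T\,T_+T_-=T_++T_-+U\,.
\label{fusion}
\end{equation}
Its right-hand side involves $y$ only at the energies $E$ and
$Ee^{\pm2i\theta}$, and $2\theta\le2\pi/3$. For $E>0$ these stay well away
from the negative axis, where the radial eigenvalues lie.

Let $\psi_\pm=z^{1/2\pm\lambda}(1+O(z^2))$ be the solutions given by power
series in $Ez^2$ and $z^{2M+2}$. Write
$y=Q(E)\psi_--\widetilde Q(E)\psi_+$, and let $F=\widetilde Q/Q$ be the Weyl
function. With $Q_j=\omega^{j\lambda}Q(\omega^{2j}E)$ and
$F_j=\omega^{-2j\lambda}F(\omega^{2j}E)$ we have
\begin{equation}
y_j=Q_j(\psi_--F_j\psi_+),\qquad
W[y_j,y_k]=2\lambda\,Q_jQ_k\,(F_j-F_k)\,.
\label{wr}
\end{equation}

To control the phase of $F$, put $y=z^{1/2-\lambda}v$, so that
$(z^{1-2\lambda}v')'=z^{1-2\lambda}(z^{2M}+E)v$. Multiply by $\bar v$ and
integrate along $z=re^{i\gamma}$, where $|\gamma|<\pi/(2M+2)$. Since
$v=Q-\widetilde Qz^{2\lambda}+O(z^2)$ at the origin, the result is
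\begin{equation}
2\lambda e^{2i\lambda\gamma}\,\widetilde Q\,\overline Q=
\int_0^\infty r^{1-2\lambda}\Big(|\partial_rv|^2+
\big(e^{2i\gamma}E+e^{i(2M+2)\gamma}r^{2M}\big)|v|^2\Big)dr\,.
\label{green}
\end{equation}
The choice $\gamma=0$ shows that $Q$ and $\widetilde Q$ have no zeros off the
negative axis, that $F>0$ for $E\ge0$, and that $0<\arg F<\arg E$ in the
upper half plane. If $0<\arg E<\pi/(M+1)$ we may also take
$\gamma=-\frac12\arg E$, and then the right-hand side has negative imaginary
part. Hence
\begin{equation}
0<\arg F(E)<\lambda\arg E\qquad\text{for}\quad 0<\arg E<\frac{\pi}{M+1}\,.
\label{argF}
\end{equation}

A first consequence is that there are no negative eigenvalues. For $E<0$ we
have $\omega^2E=|E|e^{i\theta}$, so
$-\pi<-\lambda(\pi+\theta)<\arg F_1<-\lambda\pi$. Thus
$F_1\ne\overline{F_1}=F_{-1}$, and $T\ne0$ by (\ref{wr}).

From now on $E\ge0$. Define the conjugate pairs
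\begin{equation}
a_\pm=\frac{Q_{\pm2}}{Q_0}\,,\qquad
u_\pm=\frac{F_{\pm2}}{F_0}=e^{\mp2\pi i\lambda}\,w_\pm\,,\qquad
w_\pm=e^{\mp2i\lambda\theta}\,\frac{F(Ee^{\pm2i\theta})}{F(E)}\,.
\label{auw}
\end{equation}
The inequality $2\theta\le\pi/(M+1)$ holds precisely when $M\ge\frac12$.
Writing $\arg w_+=-\xi$, we therefore find from (\ref{argF}) that
\begin{equation}
0\le\xi\le2\lambda\theta,\qquad
2\pi\lambda\le2\pi\lambda+\xi\le\frac{4\pi\lambda}{M+1}<2\pi,
\label{xi}
\end{equation}
with $\xi>0$ for $\frac12<M<1$. In particular $u_\pm\neq1$, so $T_\pm\ne0$.

Now divide (\ref{fusion}) by the positive number
$N=2\lambda\sin(\pi\lambda)F_0Q_2Q_{-2}$. By (\ref{wr}), the function
$D=TT_+T_-/N$ is
\begin{gather}
D=A_++A_--h\,,\label{D}\\
A_\pm=\frac{T_\mp}{N}=\pm\frac{u_\mp-1}{2i\,a_\pm\sin\pi\lambda}\,,\qquad
h=-\frac UN=\frac{u_+-u_-}{2i\sin\pi\lambda}
=-|w_+|\,\frac{\sin(2\pi\lambda+\xi)}{\sin\pi\lambda}\,.
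\label{Ah}
\end{gather}
On $E\ge0$ it has the same zeros as $T$, with the same multiplicities.

The singular normalisation of $y$ enters (\ref{Ah}) only through the factors
$\exp\big(E(1-e^{\pm2i\theta})/(2-2M)\big)$ in $a_\pm$, and these are regular
at $M=1$. So $A_\pm$ and $h$ are real-analytic near the closed half-strip
$[\frac12,1]\times[0,\infty)$, and
\begin{equation}
A_\pm=e^{\pm i\pi E/2},\qquad h=2\sin\pi l\qquad(M=1),
\label{M1}
\end{equation}
which reproduces (\ref{levels}). At $E=0$, with
$\alpha=\lambda(\pi+\theta)<\pi$, we have
$A_\pm=\sin\alpha/\sin\pi\lambda>0$ and $D=2A_+(1+\cos\alpha)>0$. Since $A_+$
never vanishes, we can write $A_\pm=\rho\,e^{\pm i\Phi}$ on the whole
half-strip, with $\rho>0$, $\Phi$ continuous, and $\Phi=0$ at $E=0$. Finally,
the sign of $h$ can be read off from (\ref{xi}) and (\ref{Ah}). We have
shown:

\begin{theorem}\label{t1}
For $\frac12<M\le1$ the real eigenvalues are positive, and are exactly the
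solutions of
\begin{equation}
2\rho\cos\Phi=h\,.
\label{qc}
\end{equation}
For all $E\ge0$ and $\frac12<M<1$, we have $h>0$ if $0\le l<\frac14$, and
$h<0$ if $-\frac12<l\le-\frac18$.
\end{theorem}

Put $\Phi_k=2\pi k$ for $l\ge0$, and $\Phi_k=(2k+1)\pi$ for $l<0$. In the two
ranges of Theorem~\ref{t1}, every point of $Z$ lies in one of the bands
\begin{equation}
|\Phi-\Phi_k|\le\pi/2\,,\qquad k\in\mathbb Z\,.
\label{band}
\end{equation}
These are closed and disjoint, so the \emph{label} $k$ is constant on each
component of $Z$. By (\ref{M1}), the levels with label $k$ are $E_{2k-1}$ and
$E_{2k}$ for $l\ge0$ (just $E_0$ if $k=0$), and $E_{2k}$ and $E_{2k+1}$ for
$l<0$. No other levels can meet. To show that these ones do meet we must know
that they cannot escape, and for this some asymptotics are needed.

\section{A uniform approximation}
\label{unif}

The natural variables are
\begin{gather*}
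\mu=\frac{M+1}{2M}\,,\quad X=E^\mu,\quad g=X^{-2M}=E^{-(M+1)},\quad
\delta=1-M,\quad \eta=\frac{\ln|X|}{|X|}\,,\\
m=\sqrt\pi\,\frac{\Gamma(1+\frac1{2M})}{\Gamma(\frac32+\frac1{2M})}\,,
\qquad \kappa=\frac{m}{2\cos(\pi/2M)}\,.
\end{gather*}
The letters $c$ and $K$ denote positive constants. The estimates of this
section are uniform in $M$, and locally uniform in $l$.

In section~\ref{radial} we show that, for $\frac12\le M<1$ and large $E$ with
$|\arg E|\le3\pi/4$,
\begin{gather}
Q(E)=Q_*E^{-\lambda/2}e^{\kappa X}\beta(X,M),\qquad
F(E)=F_*E^{\lambda}R(X,M),\label{QF}\\
\beta=1+O(\eta),\qquad R=1+\tfrac2\pi\sin(\pi\lambda)\,J\,g+O(g^2).
\label{betaR}
\end{gather}
Here $Q_*$ and $F_*$ depend only on $\lambda$, and \cite[6.576.4]{GR}
\[
J=\int_0^\infty s^{2M+1}K_\lambda(s)^2\,ds=
\frac{2^{2M-1}\,\Gamma(M{+}1)^2\,\Gamma(M{+}1{+}\lambda)\,
\Gamma(M{+}1{-}\lambda)}{\Gamma(2M{+}2)}\,.
\]
We also show that $\beta$ and $R$ extend holomorphically, with the same
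bounds, to $|M-M_0|\le2/\ln|X|$ and $|\arg X|\le\frac34\pi\mu(M_0)$, for
every $M_0\in[\frac12,1]$. Note that $g=O(1/X)$ there.

Rotating $E$ through $2\theta$ rotates $X$ through $\vartheta=\pi\delta/M$,
and $\kappa(1-e^{\pm i\vartheta})=me^{\pm i\pi/2M}$. Hence (\ref{auw})
becomes
\begin{equation}
\frac1{a_\pm}=e^{\mp i\pi\lambda}\exp\big(mXe^{\pm i\pi/2M}\big)\,
\frac{\beta(X)}{\beta(Xe^{\pm i\vartheta})}\,,\qquad
w_\pm=\frac{R(Xe^{\pm i\vartheta})}{R(X)}\,.
\label{aw}
\end{equation}
The pole of $\kappa$ at $M=1$ has cancelled, and these formulae continue
$A_\pm$ and $h$ to complex $X$ and $M$.

By Cauchy's estimate, the error terms in (\ref{betaR}) keep their orders when
$X\partial_X$ is applied. Integrating these derivatives from $X$ to
$Xe^{\pm i\vartheta}$ gains a factor of $\delta$. So the ratio of $\beta$'s
in (\ref{aw}) is $1+O(\delta\eta)$, and
\[
w_\pm=1+\tfrac2\pi\sin(\pi\lambda)\,J\,(e^{\pm2\pi iM}-1)\,g+O(\delta g^2)\,.
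\]
Substitution into (\ref{Ah}) gives the following.

\begin{theorem}\label{t2}
For $|X|\ge X_0$, $|\arg X|\le c$, and $M$ within $1/\ln|X|$ of the interval
$[\frac12,1]$, the functions $A_\pm$ and $h$ are holomorphic in $(X,M)$, and
\begin{align}
A_\pm&=\exp\big(mXe^{\pm i\pi/2M}\big)\,\big(1+O(\delta\eta)\big),
\label{Aas}\\
h&=2\sin\pi l+Cg+O(\delta g^2),\qquad
C=-\tfrac4\pi J\sin(\pi M)\cos(\pi M-2\pi l).
\label{has}
\end{align}
\end{theorem}

For $l=0$ the coefficient is $C=\pi/(2^{2M+1}\Gamma(-2M))$, and dropping the
errors gives the formal condition of \cite{CT}. The factors of $\delta$ are
essential, because for $l=0$ the whole of $h$ vanishes as $M\to1$. For real
$X\ge X_0$ and real $M$ we also have
\begin{equation}
\Phi=mX\sin(\pi/2M)+O(\delta\eta)\,,
\label{Phias}
\end{equation}
with no added multiple of $2\pi$, as follows by continuity from (\ref{M1}).

\section{The Airy limit, and the pairing of all levels}
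\label{airy}

Take $l=0$ and $M=\frac12+\sigma$, with $0\le\sigma\le\frac14$. Then
$C\asymp\sigma$, and $C=\frac\pi2\sigma+O(\sigma^2)$. For small $\sigma$ the
error in (\ref{has}) may exceed the main term, so the formula must be refined
before the limit is taken.

At $\sigma=0$ we have
$y_j=2\sqrt\pi\,e^{i\pi j/3}\mathrm{Ai}(\omega^{-j}(z+E))$, so that
$y_{j+3}=-y_j$. Hence $T=T_\pm=1$ and $U=-1$, which means that $D$, $A_+$,
$A_-$ and $h$ are all equal to $1/N$. Call this function $h_0(X)$. It is
positive for $X\ge0$, and by (\ref{Aas})
\[
h_0(X)=e^{-4X/3}\,(1+O(\eta))\,.
\]
The difference $h-Cg$ is holomorphic and $O(X^{-2})$ in the disc
$|\sigma|\le1/\ln|X|$, and equals $h_0$ at its centre. By Schwarz's lemma it
is $h_0+O(\sigma g\eta)$ in that disc. For $1/\ln|X|\le\sigma\le\frac14$ the
same is true directly from (\ref{has}), since $g^2$ and $h_0$ are then both
$O(\sigma g\eta)$. Therefore
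\begin{equation}
h=h_0(X)+Cg\,(1+O(\eta))\,,\qquad 0\le\sigma\le\tfrac14\,.
\label{hairy}
\end{equation}

For real $X\ge X_1$, with $X_1$ large, this gives $h\ge c\sigma X^{-3/2}$,
while $\rho\le2e^{-cX}$. So any eigenvalue in this range has
$X\le K\ln(1/\sigma)$. For small $\sigma$, and complex $X$ within distance
$1$ of the interval $[X_1,K\ln(1/\sigma)]$, equations (\ref{Aas}) and
(\ref{hairy}) give
\[
\frac{A_++A_--h_0}{h-h_0}=\frac{2X}{\pi\sigma}\,e^{-4X/3}\,
\big(1+O(\eta+\sigma|X|)\big)\,.
\]
The eigenvalues are the points where this ratio equals $1$. If $X_1$ is large
and $\sigma$ small, Cauchy's estimate shows that its logarithmic derivative is
less than $-1$ on the interval. The ratio exceeds $1$ at the left end, and is
below $1$ at the right end if $K$ is large. Hence there is exactly one root,
and it is simple. For small $\sigma$ there are no roots with $0\le X\le X_1$,
because $D\to h_0>0$ uniformly there. At the root $\sigma$ is exponentially
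small in $X$, so $X$ can be replaced by $E^{3/2}$, with the following result.

\begin{theorem}\label{t3}
For $l=0$ and all sufficiently small $M-\frac12>0$ there is exactly one real
eigenvalue $E$. It is simple, and
\begin{equation}
2M-1=\frac4\pi\,E^{3/2}e^{-\frac43E^{3/2}}\,
\big(1+O(E^{-3/2}\ln E)\big)\,.
\end{equation}
In particular $\frac43E^{3/2}=\ell+\ln\ell+\ln\frac3\pi+o(1)$, where
$\ell=-\ln(2M-1)$.
\end{theorem}

The constant is half of that in (\ref{CTpred}). As $M\to\frac12$ the two
exponentials $A_\pm$ become equal, but one of them is cancelled by the term
$h_0$, which lies beyond all orders in the expansion of $h$.

We can now complete the discussion of pairing. Let $l$ be in either range of
Theorem~\ref{t1}, and let $Z_k$ be the part of $Z$ with label $k$. We claim
that $Z_k$ is compact, except possibly when $l\ge0$ and $k=0$.

For $M\ge\frac34$, (\ref{Phias}) bounds $E$ on each $Z_k$. For
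$M\le\frac34$ and $l=0$, the bound $X\le\max(X_1,K\ln(1/\sigma))$ applies.
Near $M=\frac12$ only the eigenvalue of Theorem~\ref{t3} remains, and by
(\ref{Phias}) its label is $0$. This proves the claim for $l=0$.

For $M\le\frac34$ and $l\ne0$ we have $D\to-2\sin\pi l$ uniformly as
$E\to\infty$, so this part of $Z$ is bounded. It remains to exclude limit
points on the line $M=\frac12$. There $\omega^6=1$, and so with
$q=e^{2\pi i\lambda}$ and $w=w_+$,
\[
Q_2=q\,Q_{-1}\,,\qquad F_{-1}=q^2F_2=q\,w\,F_0\,,\qquad
0\le\xi\le2\pi\lambda/3\,.
\]
If $\lambda\le\frac38$, then $\arg F_{-1}=2\pi\lambda-\xi$ lies in $(0,\pi)$.
Hence $T\ne0$ for $E\ge0$, and there are no limit points. If
$\frac12\le\lambda<\frac34$, then (\ref{wr}) gives
\[
T_+=\frac{W[y_0,y_2]}{W[y_{-1},y_0]}=\frac{q-w}{qw-1}\,,\qquad
\re T_+=\frac{2\re w-(1+|w|^2)\cos2\pi\lambda}{|qw-1|^2}>0\,.
\]
Hence $|\Phi|<\pi/2$ along the whole line, and only $Z_0$ can approach it.
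This proves the claim.

The zero set of a nonzero real-analytic function of two variables is locally
a finite graph, with an even number of half-branches at each point
\cite{Sul}. The levels are simple zeros of $D$, so exactly one half-branch
leaves each of them into $M<1$. A compact $Z_k$ with $k\ge0$ is therefore a
finite graph whose only vertices of odd degree are its two levels. Each
component of a finite graph has an even number of odd vertices, so the two
levels are joined.

For $l\ge0$ the component of $E_0$ has just one odd vertex, so it cannot be
compact. It is bounded on each region $M\ge M_1>\frac12$, so it must extend
to values of $M$ arbitrarily close to $\frac12$. We have arrived at the main
result.

\begin{theorem}\label{t4}
(a) Let $0\le l<\frac14$. For every $k\ge1$, $E_{2k-1}$ is paired with
$E_{2k}$. The component of $Z$ containing the ground state contains no other
level, and provides a real eigenvalue for every $M\in(\frac12,1]$. For $l=0$
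and $M$ near $\frac12$ this is the eigenvalue of Theorem~\ref{t3}.

(b) Let $-\frac12<l\le-\frac18$. For every $k\ge0$, $E_{2k}$ is paired with
$E_{2k+1}$. For $M$ sufficiently near $\frac12$ there are no real
eigenvalues.
\end{theorem}

\section{Mergings and recombinations}
\label{merge}

Now fix any $l\in(-\frac12,\frac14)$. The bounds in the last section show
that $\Phi$ is bounded on the part of $Z$ with $M\le\frac34$, so for high
bands we can take $M\ge\frac34$. By Theorem~\ref{t2},
\begin{equation}
\ln\rho=-\tau\Phi+O(\delta\eta),\qquad X=X_\Phi+O(\delta\eta),
\label{rho}
\end{equation}
where
\[
\tau=\tan\frac{\pi\delta}{2M}\,,\qquad X_\Phi=\frac{\Phi}{m\sin(\pi/2M)}\,.
\]
Both $\Phi=\frac1{2i}\ln(A_+/A_-)$ and $\ln\rho=\frac12\ln(A_+A_-)$ are
holomorphic. We can therefore use $(\Phi,\delta)$ as coordinates and
differentiate error terms by Cauchy's estimate. Each $\partial_\Phi$ gains a
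factor $1/\Phi$, and each $\partial_\delta$ loses a factor $\ln\Phi$.

For large $X$ and $\delta>0$, $h$ has the sign of $l$ if $l\ne0$. If $l=0$ it
is positive, since then $C\asymp\delta$ and $h=Cg(1+O(g))$. So the high real
eigenvalues lie inside the bands (\ref{band}), whatever the value of $l$.
With $\Phi=\Phi_k+\varphi$, condition (\ref{qc}) reads
\begin{gather}
H(\varphi,\delta):=\ln\cos\varphi-L(\Phi_k+\varphi,\delta)=0\,,\nonumber\\
L=\ln\frac{|h|}{2\rho}
=\ln\big|\sin\pi l+\tfrac12CX_\Phi^{-2M}\big|+\tau\Phi+O(\delta\eta+g)\,.
\label{L}
\end{gather}
We have $d\tau/d\delta\ge\pi/2$, and for $l=0$ we have
$\partial_\delta\ln C=1/\delta+O(1)$. It follows that
\[
\partial_\Phi L=\tau+O(\Phi^{-1}),\qquad \partial_\Phi^2L=O(\Phi^{-2}),\qquad
\partial_\delta L\ge\tfrac\pi2\Phi-K\ln\Phi\,.
\]

For large $k$, therefore, $\partial_\varphi^2H<0$ and $\partial_\delta H<0$
throughout the band, and $H\to-\infty$ at its edges. The band contains two
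simple roots, one double root, or none, according as
\begin{equation}
\max_\varphi H=-L(\Phi_k,\delta)+O(\tau^2+k^{-2})
\label{max}
\end{equation}
is positive, zero or negative. This maximum decreases strictly with $\delta$.
It is positive as $\delta\to0$, since $L$ then tends to $\ln|\sin\pi l|$ (or
to $-\infty$ if $l=0$), and it is negative at $\delta=\frac14$. So it
vanishes exactly once. The merging is a square-root branch point, because
$\partial_\varphi^2H$ and $\partial_\delta H$ are nonzero there.

At the merging $L(\Phi_k,\delta)=O(1)$, which by (\ref{L}) forces
$\delta=O(k^{-1}\ln k)$. All errors in (\ref{L}) and (\ref{max}) are then
$O(k^{-2}\ln^2k)$, and we obtain:

\begin{theorem}\label{t5}
For every sufficiently large $k$ there is an $M_k$ such that the $k$th band
contains exactly two real eigenvalues, both simple, for $M_k<M\le1$, and none
for $\frac12<M<M_k$. The two meet in a square-root branch point at $M=M_k$,
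where
\begin{equation}
\big|\sin\pi l+\tfrac12CX_{\Phi_k}^{-2M}\big|\;e^{\tau\Phi_k}
=1+O(k^{-2}\ln^2k)\,.
\label{EP}
\end{equation}
\end{theorem}

For $l\ne0$, taking logarithms in (\ref{EP}) gives
\begin{equation}
\frac1{M_k}=1-\frac{2\ln|\sin\pi l|}{\pi\,\Phi_k}+O(k^{-3}\ln^2k)\,.
\label{EP1}
\end{equation}
For $l=0$ we have $C=\frac\pi2\delta(1+O(\delta))$ and
$X_{\Phi_k}=4k(1+O(\delta))$. Then $x=\pi^2k\delta$ satisfies
$xe^x=64\pi k^3(1+O(k^{-1}\ln^2k))$, and in terms of the principal branch
$W_0$ of the Lambert function,
\begin{equation}
1-M_k=\frac{W_0(64\pi k^3)}{\pi^2k}+O(k^{-2}\ln^2k)\,.
\label{EP0}
\end{equation}
The leading parts of (\ref{EP1}) and (\ref{EP0}) agree with the two merging
curves predicted in \cite{DMT}.

The finitely many low bands contain a bounded number of eigenvalues as
$\delta\to0$. The total number of real eigenvalues is therefore
$\mathcal N=2\,\#\{k:M_k\le M\}+O(1)$, and inverting (\ref{EP1}) and
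(\ref{EP0}) gives
\begin{equation}
\mathcal N=
\begin{cases}
\displaystyle -\frac{2\ln|\sin\pi l|}{\pi^2\delta}+O(1)&(l\ne0),\\[10pt]
\displaystyle \frac{2}{\pi^2\delta}\Big(3\ln\frac1\delta+2\ln\ln\frac1\delta
+\ln\frac{576}{\pi^5}+o(1)\Big)&(l=0).
\end{cases}
\end{equation}

Finally we let $l\to0^-$, using the uniformity of Theorem~\ref{t2} in $l$.
Put $\mathcal E=2\Phi/\pi$, which is the energy when $M=1$, and
$G=2\rho+h-2\sin\pi l$. For large $\mathcal E$ and
$\delta\le K\mathcal E^{-1}\ln\mathcal E$, equations (\ref{has}) and
(\ref{rho}) give, term by term,
\begin{equation}
G=\Big(2e^{-\pi^2\delta\mathcal E/4}+\frac{\pi\delta}{2\mathcal E^2}\Big)
\big(1+O(\mathcal E^{-1}\ln^2\mathcal E+|l|)\big)\,.
\label{G}
\end{equation}
The first bracket is least at
$\delta_*=4\ln(\pi\mathcal E^3)/(\pi^2\mathcal E)$, where it equals
$2\pi b(\mathcal E)$, with
\[
b(\mathcal E)=\frac{1+\ln(\pi\mathcal E^3)}{\pi^2\mathcal E^3}\,.
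\]
For the remaining $\delta\le\frac14$ we have
$G\ge c\,\delta\,\mathcal E^{-2}$, which exceeds this minimum if $K$ is large.

Let $E_r$ be the large root of $b(E_r)=|l|$. The function
$\mathcal E^2b(\mathcal E)$ is decreasing for large $\mathcal E$. So once
$|\mathcal E-E_r|\ge K'\ln^2E_r$, with $K'$ large, the ratio
$b(\mathcal E)/|l|$ differs from $1$ by more than the relative error in
(\ref{G}). There are two cases, for $k$ larger than some $k_0$ independent of
$l$.

If $4k\le E_r-2K'\ln^2E_r$, take the rectangle $|\Phi-2\pi k|\le\pi$,
$0\le\delta\le\frac14$. On its two sides of constant $\Phi$ we have
$D=2|\sin\pi l|-G<0$. On the side $\delta=\frac14$ we again have $D<0$,
because $Cg\asymp k^{-3/2}$ dominates both $\rho$ and $|l|$. So $Z$ meets the
boundary only at $E_{2k-1}$ and $E_{2k}$, and these are paired by the parity
argument of section~\ref{airy}.

If $4k\ge E_r+2K'\ln^2E_r$, take instead $2\pi k\le\Phi\le2\pi(k+1)$,
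$0\le\delta\le\delta_*(4k)$. On the side $\delta=\delta_*$ we have
$D\ge2|\sin\pi l|-G>0$. On the sides of constant $\Phi$ we have $D>-h$. This
is positive because $h-2\sin\pi l$ is given by the second term of (\ref{G}),
which increases with $\delta$. So $E_{2k}$ and $E_{2k+1}$ are paired.

For $1\le k\le k_0$, the compact set $Z_k$ at $l=0$ has a compact
neighbourhood in the strip which contains no other level, and on whose
relative boundary $D\neq0$. This persists for small $l$, and with it the
pairing. Collecting the cases:

\begin{theorem}\label{t6}
For sufficiently small $l<0$, let $E_r$ be the large root of
\begin{equation}
\pi^2|l|\,E_r^3=1+\ln(\pi E_r^3)\,.
\end{equation}
There is a constant $K$, independent of $l$, such that $E_{2k-1}$ is paired
with $E_{2k}$ for $4\le4k\le E_r-K\ln^2E_r$, and $E_{2k}$ is paired with
$E_{2k+1}$ for $4k\ge E_r+K\ln^2E_r$.
\end{theorem}

The estimate (\ref{oldrec}) is the leading behaviour of $E_r$. The two differ
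by an amount of order $E_r\ln\ln E_r/\ln E_r$, which is asymptotically much
larger than the window left by the theorem.

\section{Estimates for the radial problem}
\label{radial}

It remains to prove (\ref{QF}) and (\ref{betaR}). We use the comparison with
Bessel functions due to Langer and Olver \cite{Olv}, keeping track of the
dependence on $M$. The coefficient $J$ plays the role of the Born term found
formally in \cite{DMT}, and a related expansion for $l=0$ and fixed $M$ is
proved in \cite{EG}.

Set $s=E^{1/2}z$, $t=s/X$, $P=1+t^{2M}$ and $\nu=\lambda^2-\frac14$. Then
(\ref{ode}) becomes
\begin{equation}
f''(s)=(P+\nu s^{-2})\,f(s)\,,\qquad P=1+g\,s^{2M}.
\label{scaled}
\end{equation}
Let $S=\int_0^s\sqrt P\,ds$. Fix $M_0\in[\frac12,1]$ and $|\phi|\le3\pi/4$,
and let $M$ and $\arg X$ lie within a small fixed distance of $M_0$ and
$\mu(M_0)\phi$. We work on the path
\[
t=e^{-i\phi/2M_0}\,r\quad(0<r\le1),\qquad
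t=e^{-i\phi/2M_0}\,r^{(M_0+1)/(M+1)}\quad(r\ge1).
\]
At the central values of the parameters,
$(dS/dr)^2=|X|^2(e^{i\phi}+r^{2M})$, and so
\begin{equation}
|P|\asymp1+|t^{2M}|\,,\qquad \re dS\ge c\,|dS|\,.
\label{prog}
\end{equation}
These bounds persist for nearby parameters. On compact intervals of $r$ this
is continuity. As $r\to0$ it holds because $P\to1$, and as $r\to\infty$
because $t^{M+1}$ has constant argument. Thus $S$ stays in a sector
$|\arg S|\le\frac\pi2-c$, and $|S|\asymp\re S$. For $r\le1$ the same is true
of $s$, and $|S|\asymp|s|$.

Put $\CK(S)=\sqrt{2S/\pi}\,K_\lambda(S)$ and
$\CI(S)=\sqrt{\pi S/2}\,I_\lambda(S)$, so that $W[\CK,\CI]=1$. In our sector
$\CK$ has no zeros, and
\[
|\CK|\asymp e^{-\re S}\min(1,|S|)^{\frac12-\lambda},\qquad
|\CI|\le K e^{\re S}\min(1,|S|)^{\frac12+\lambda}.
\]
The substitution $f=P^{-1/4}\CK(S)\chi(S)$ turns (\ref{scaled}) into
$(\CK^2\chi')'=\CK^2V\chi$, where
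\[
V=\nu\Big(\frac1{s^2P}-\frac1{S^2}\Big)+\frac{P_{ss}}{4P^2}
-\frac{5P_s^2}{16P^3}\,.
\]
For $r\le1$ we have $S=s(1+O(t^{2M}))$, and for $r\ge1$ we have
$|S|^2\asymp|s^2P|$. With $p=\re M$, it follows that
\begin{equation}
|V|\le K\,|S|^{-2}\min\big(1,|S/X|^{2p}\big)\,.
\label{Vb}
\end{equation}

The decaying solution is given by the Volterra equation
\begin{equation}
\chi(S)=1+\int_S^\infty\Big(\CK(\tilde S)\,\CI(\tilde S)-
\CK(\tilde S)^2\,\frac{\CI(S)}{\CK(S)}\Big)V(\tilde S)\chi(\tilde S)\,
d\tilde S\,.
\label{volt}
\end{equation}
By (\ref{prog}) the large bracket is $O(\min(1,|\tilde S|))$, and by
(\ref{Vb})
\[
\int\min(1,|S|)\,|V|\,|dS|\le K\big(|X|^{-1}+|g|\big)\ln|X|\,.
\]
So the iteration of (\ref{volt}) converges uniformly. Its terms are
holomorphic in $(X,M)$, since the path is. When $|M-M_0|\le2/\ln|X|$ the last
bound is $O(\eta)$, and so $\beta:=\chi(0)=1+O(\eta)$.

For real $M<1$, as $z\to\infty$,
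\[
S=\frac{z^{M+1}}{M+1}+\frac{Ez^{1-M}}{2-2M}+\kappa X+o(1),
\]
since $\int_0^\infty(\sqrt{1+t^{2M}}-t^M-\frac12t^{-M})\,dt$ is a beta
integral equal to $\kappa$. Comparison with (\ref{sib}) gives
$y=E^{-1/4}e^{\kappa X}f$. At the origin,
\begin{gather*}
\CK(s)=Q_*\big(s^{\frac12-\lambda}-F_*s^{\frac12+\lambda}+\dots\big),\\
Q_*=\frac{2^{\lambda}\Gamma(\lambda)}{\sqrt{2\pi}}\,,\qquad
F_*=\frac{\Gamma(1-\lambda)}{4^\lambda\,\Gamma(1+\lambda)}\,,\qquad
2\lambda Q_*^2F_*=\frac1{\sin\pi\lambda}\,.
\end{gather*}
Define $R$ by
$f/\beta=Q_*(s^{\frac12-\lambda}-F_*R\,s^{\frac12+\lambda}+\dots)$. Then
(\ref{QF}) holds. The functions $\beta$ and $R$ obtained from different
$(M_0,\phi)$ agree where both are defined, because they agree for real $M<1$.

To estimate $R$, integrate the identity
$\frac{d}{ds}W[\CK(s),f]=g\,s^{2M}\CK(s)f$ along the part $r\le1$ of the
path. The boundary term at $r=1$ is exponentially small, so
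\begin{equation}
R-1=g\sin\pi\lambda\int_{r\le1}s^{2M}\,\CK(s)\,\frac{f(s)}\beta\,ds
+O(e^{-c|X|})\,.
\label{Rint}
\end{equation}
Now $\chi'=-\CK^{-2}\int_S^\infty\CK^2V\chi\,d\tilde S$, and
$|V|\le K|g||S|^{2p-2}$ by (\ref{Vb}). One more integration gives
$\chi(S)/\beta-1=O(g(1+|S|)^2)$. For $r\le1$ we also have
$P^{-1/4}-1=O(g|s|^{2p})$ and $S-s=O(g|s|^{2p+1})$, and the segment from $s$
to $S$ stays in the sector. Together these give
\[
|f(s)/\beta-\CK(s)|\le K|g|\,|s|^{\frac12-\lambda}e^{-c|s|}\,.
\]
So $f/\beta$ can be replaced by $\CK$ in (\ref{Rint}) at a cost of $O(g^2)$.
The remaining integral can be extended to infinity and rotated onto the real
axis, where it equals $2J/\pi$. This proves (\ref{betaR}).

\section{Conclusions}
\label{concl}

The pairing of levels in the Bender--Boettcher model follows from the sign of
a single Wronskian, and so holds at every height in the spectrum. The same
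exact condition turns the predictions of \cite{DMT} near $M=1$ into theorems
with error terms, sharpens the location of the recombination, and resolves
the limit $M\to\frac12$ which that paper left open.

Several questions remain. We have shown that each high pair merges exactly
once, but for the finitely many low pairs we have found only the
connectivity. Further folds or closed loops of $Z$ at moderate energies have
not been excluded. For $l=0$ they could occur only in a compact region of the
strip, so explicit constants in section~\ref{radial} would reduce the question
to one about a known bounded region.

The threshold $l=-\frac18$ in Theorem~\ref{t4} is sufficient, but the
numerical results of \cite{DT,DMT} indicate that the reversed pairing extends
much closer to $l=0$. In the range $-\frac18<l<0$ our results cover the high
levels and the limit $l\to0^-$, and they leave the connectivity inside the
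window of Theorem~\ref{t6} undetermined.

Finally, the families $p^2+x^{2K}(ix)^\varepsilon$ of \cite{BBM} show similar
mergings. Their spectral determinants sit higher in the same fusion
hierarchy, and it would be interesting to know whether (\ref{argF}) yields a
selection rule for them too.

\end{document}
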